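\documentclass[nointlimits,11pt,oneside]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,total={16cm,23cm}]{geometry}
\usepackage{hyperref}
\setlist[enumerate,1]{label={\textup{(\roman*)}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\oS}{\overline{\mathcal{S}}}
\newcommand{\oX}{\overline{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\nm}[1]{\lVert #1\rVert}

\begin{document}

\title{On the range of validity of the Luxemburg representation theorem}
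\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all $\sigma$-finite measure spaces over which the Luxemburg representation theorem holds. The answer is the same for rearrangement-invariant Banach and quasi-Banach function spaces, and it goes beyond the resonant measure spaces. In the atomic case we lower the known bound for the modulus of concavity of the representation from $4C^2$ to $2C$, and we show that the value $C$ is in general unattainable. Finally, over an arbitrary $\sigma$-finite measure space, we characterise the quasinorms that have a representation.
\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of rearrangement-invariant (r.i.) function spaces rests on the possibility of moving a problem from an abstract measure space $(\R,\mu)$ to an interval. This is done by the Luxemburg representation theorem (\cite{Lux}, \cite[Chapter~2, Theorem~4.10]{BS}). For an r.i.\ Banach function norm $\nm{\cdot}_X$ over a resonant measure space, it provides an r.i.\ Banach function norm $\nm{\cdot}_{\oX}$ over $[0,\mu(\R))$ such that
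\begin{equation*}
\nm{f}_X=\nm{f^*}_{\oX}
\end{equation*}
for all measurable $f$. Musilov\'a, Nekvinda, Pe\v sa, and Tur\v cinov\'a \cite[Theorem~3.1]{MNPT} extended the theorem to r.i.\ quasi-Banach function norms. Their representation has modulus of concavity at most $C_X$ in the non-atomic case and at most $4C_X^2$ in the atomic case, where $C_X$ is the modulus of $\nm{\cdot}_X$. The construction was adapted to the half-line in \cite{Pesa} and is used in the recent papers \cite{Kot} and \cite{PK}. All these versions assume resonance, and we know of no improvement of the constant.

In this paper we replace resonance by a condition that is both necessary and sufficient, improve the constant, and describe what remains true when the condition fails.

Some restriction on the measure is certainly needed. On a space with two atoms of different measures, for instance, every function norm is r.i., but not every function norm is monotone with respect to $f^*$. The same phenomenon is familiar for law-invariant risk measures, see \cite{BM} and \cite[Remark~4.7]{BBP}. The classical way around it is to strengthen the notion of invariance and to work with the so-called universally rearrangement-invariant norms, as in \cite{Day} and \cite{Mills}. For such norms and finite measures, Day \cite{Day} showed that the description of majorisation by convex hulls of rearrangements characterises the resonant spaces. We keep the usual notion of invariance, the one used in \cite{BS} and \cite{MNPT}.

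Our main result is Theorem~\ref{ThmMain} in Section~\ref{SecRep}. It says that the representation theorem holds precisely over the resonant measure spaces and two further families. In the first family, the non-atomic part and the atoms of measure less than $t$ together have infinite measure for every $t>0$. (Weights of this kind also appear in universality results for weighted Orlicz sequence spaces, see \cite{GZ} and the references there.) In the second family, the space is completely atomic, infinitely many atoms have the same measure $\beta$, and the measure of every atom is a multiple of $\beta$. Over every other $\sigma$-finite measure space there is an r.i.\ renorming of $L^1$ with no representation, so the characterisation also settles the normed case.

The positive part of the proof transfers functions between $\R$ and the interval, as in the non-atomic case of \cite{MNPT}. A measure-preserving map onto the interval is not available, however, so we transfer only simple functions and then regularise. The resulting modulus of concavity is $C_X$ for non-atomic spaces and for the first family, and at most $2C_X$ in the remaining cases. Theorem~\ref{ThmModulus} shows that for no $C_X>1$ can the latter bound be replaced by $C_X$, and that it is optimal up to an absolute factor. We do not determine the best factor.

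Section~\ref{SecGen} makes no assumption on the measure beyond $\sigma$-finiteness. Theorem~\ref{ThmGen} characterises the quasinorms that have a representation, either exactly or up to equivalence.

\section{Preliminaries}

Our notation follows \cite{BS} and \cite{MNPT}. Throughout, $(\R,\mu)$ is a $\sigma$-finite measure space, $\alpha=\mu(\R)\in(0,\infty]$, and $\lambda$ is the Lebesgue measure. Null sets are ignored. We write $\M$ and $\oM$ for the measurable extended complex-valued functions on $(\R,\mu)$ and on $([0,\alpha),\lambda)$, respectively. The non-negative simple functions with support of finite measure form the subsets $\Sm$ and $\oS$. Every non-negative measurable function is an increasing limit of such functions.

The space $\R$ consists of a non-atomic part and at most countably many atoms, each of finite measure. By Sierpi\'nski's theorem, a non-atomic set has subsets of every smaller measure. For $t>0$, we let $\R_t$ be the union of the non-atomic part and all atoms of measure less than $t$.

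\subsection{Non-increasing rearrangement}

The distribution function and the non-increasing rearrangement of $f$ are
\begin{equation*}
f_*(s)=\mu(\{|f|>s\}),\qquad f^*(t)=\inf\{s\ge0;\ f_*(s)\le t\}.
\end{equation*}
We regard $f^*$ as an element of $\oM$, extended by zero when convenient. We write $f\sim g$ if $f^*=g^*$, also for functions on different spaces. Recall that $f^*(t)>s$ if and only if $f_*(s)>t$, and that $|f_n|\uparrow|f|$ implies $(f_n)_*\uparrow f_*$ and $f_n^*\uparrow f^*$.

We write $v\prec w$ if $\int_0^sv^*\le\int_0^sw^*$ for all $s>0$. We shall use the Hardy--Littlewood inequality $\int|wg|\,d\mu\le\int w^*g^*\,d\lambda$, and Hardy's lemma, by which $v\prec w$ implies $\int v^*g^*\,d\lambda\le\int w^*g^*\,d\lambda$. Both hold over every $\sigma$-finite measure space, see \cite[Chapter~2]{BS}.

An \emph{averaging operator} is an operator on $\Sm$ of the form
\begin{equation}\label{EqP}
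Pw=\sum_{i}\Big(\frac1{\mu(E_i)}\int_{E_i}w\,d\mu\Big)\chi_{E_i},
\end{equation}
where the $E_i$ are finitely many disjoint sets of positive finite measure. We always have $Pw\prec w$. This follows from Jensen's inequality and the formula $\int_0^sw^*=\min_{c\ge0}\big(cs+\int(w-c)_+\,d\mu\big)$.

\subsection{Banach function norms and quasinorms}

A \emph{quasi-Banach function norm} is a functional $\nm{\cdot}_X:\M\to[0,\infty]$ that depends only on $|f|$ and has the following properties.
\begin{itemize}[leftmargin=3em]
\item[(Q1)] It is positively homogeneous, vanishes only at $0$, and satisfies $\nm{f+g}_X\le C(\nm f_X+\nm g_X)$ for some $C\ge1$. The least such $C$ is the \emph{modulus of concavity} $C_X$.
\item[(P2)] If $0\le f\le g$, then $\nm f_X\le\nm g_X$.
\item[(P3)] If $0\le f_n\uparrow f$, then $\nm{f_n}_X\uparrow\nm f_X$.
\item[(P4)] If $\mu(E)<\infty$, then $\nm{\chi_E}_X<\infty$.
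\end{itemize}
It is a \emph{Banach function norm} if moreover $C_X=1$ and the following holds.
\begin{itemize}[leftmargin=3em]
\item[(P5)] If $\mu(E)<\infty$, then there is $C_E<\infty$ with $\int_E|f|\,d\mu\le C_E\nm f_X$ for all $f$.
\end{itemize}
It is \emph{r.i.}\ if $f\sim g$ implies $\nm f_X=\nm g_X$.

\subsection{Luxemburg representation theorem}

A \emph{representation} of $\nm{\cdot}_X$ is an r.i.\ quasi-Banach function norm $\nm{\cdot}_{\oX}$ on $\oM$ such that $\nm f_X=\nm{f^*}_{\oX}$ for all $f\in\M$. If one exists, then
\begin{equation}\label{EqMono}
f^*\le g^*\implies\nm f_X\le\nm g_X.
\end{equation}

The resonant measure spaces are those that are non-atomic, or completely atomic with atoms of equal measure \cite[Chapter~2, Theorem~2.7]{BS}. We use the following classical result only to treat the case $C_X=1$.

\begin{theorem}[{\cite{Lux}, \cite[Chapter~2, Theorem~4.10]{BS}}]\label{ThmLux}
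Over a resonant measure space, every r.i.\ Banach function norm has a representation that is a Banach function norm.
\end{theorem}

\section{Representation theorem}\label{SecRep}

\begin{definition}
The space $(\R,\mu)$ is of \emph{continuous type} if $\mu(\R_t)=\alpha$ for every $t>0$. It is of \emph{arithmetic type} if it is completely atomic and there is $\beta>0$ such that the measure of every atom is an integer multiple of $\beta$ and the atoms of measure exactly $\beta$ have total measure $\alpha$.
\end{definition}

Every resonant space is of one of these types, and the converse holds when $\alpha<\infty$. Non-resonant spaces of continuous type include $\mathbb N$ with $\mu(\{n\})=1/(n+1)$, and $\mathbb R^d$ with the Lebesgue measure plus any non-empty countable family of point masses. A completely atomic space with infinitely many atoms of each of the measures $1$ and $2$, and no others, is of arithmetic type. With the measures $2$ and $3$ it is of neither type.

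\begin{theorem}\label{ThmMain}
For a $\sigma$-finite measure space $(\R,\mu)$, the following statements are equivalent.
\begin{enumerate}
\item\label{Mi} Every r.i.\ quasi-Banach function norm on $\M$ has a representation.
\item\label{Mii} Every r.i.\ Banach function norm on $\M$ satisfies \eqref{EqMono}.
\item\label{Miii} For all $f,g\in\Sm$,
\begin{equation*}
\sup\Big\{\int_\R\tilde f\tilde g\,d\mu;\ \tilde f,\tilde g\in\Sm,\ \tilde f\sim f,\ \tilde g\sim g\Big\}=\int_0^\infty f^*g^*\,d\lambda.
\end{equation*}
\item\label{Miv} $(\R,\mu)$ is of continuous or of arithmetic type.
\end{enumerate}
For continuous type, the representation is unique and $C_{\oX}=C_X$. For arithmetic type, it can be chosen with $C_{\oX}\le2C_X$, and with $C_{\oX}=1$ if $C_X=1$. In each case it can in addition be taken to satisfy \textup{(P5)} whenever $\nm{\cdot}_X$ does.
\end{theorem}

Statement \ref{Miii} is a weak form of resonance, in which both functions are simple and both may be rearranged. We prepare the two directions of the proof separately.

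\subsection{The construction of a representation}

A \emph{step} is a function $\psi=\max_ic_i\chi_{[0,t_i)}$, where $i$ runs over a finite, possibly empty, set, $c_i\in(0,\infty)$, and $t_i\in(0,\alpha)$. For $\phi\in\oM$, we write $\psi\ll\phi$ if $\psi$ has such an expression with $t_i<\phi_*(c_i)$ for all $i$. Given a positively homogeneous functional $V$ on steps with values in $[0,\infty]$, we put
\begin{equation*}
\widehat V(\phi)=\sup_{\psi\ll\phi}V(\psi).
\end{equation*}
This is a variant of the classical Lorentz regularisation of a function seminorm, see \cite[Chapter~15]{Zaanen}. For a quasi-Banach function norm $\nm{\cdot}_X$ on $\M$, we shall apply it to
\begin{equation*}
U(\phi)=\inf\{\nm g_X;\ g\in\Sm,\ g^*\ge\phi^*\},\qquad\phi\in\oS.
\end{equation*}
The next two lemmas hold over every $\sigma$-finite measure space.

\begin{lemma}\label{LemHat}
The functional $\widehat V$ is r.i., positively homogeneous, and satisfies \textup{(P2)} and \textup{(P3)}. If $\psi\ll\phi$, then $\psi\le\phi^*$, and there are steps $\psi_n\ll\phi$ with $\psi_n\uparrow\phi^*$. Moreover, $\widehat U(f^*)\le\nm f_X$ for all $f\in\M$.
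\end{lemma}

\begin{proof}
Invariance, homogeneity and (P2) are clear. If $0\le\phi_n\uparrow\phi$ and $\psi\ll\phi$, then $\psi\ll\phi_n$ for large $n$, which gives (P3).

The condition $t<\phi_*(c)$ means that $\phi^*(t)>c$, so $\psi\ll\phi$ implies $\psi\le\phi^*$. Enumerate the pairs of positive rationals $(c,t)$ that satisfy this condition, and let $\psi_n$ be the step given by the first $n$ of them. Then $\psi_n\uparrow\phi^*$, because $\phi^*$ is right-continuous.

Finally, if $\psi\ll f^*$, choose $G_i\subseteq\{|f|>c_i\}$ with $t_i\le\mu(G_i)<\infty$. The function $g=\max_ic_i\chi_{G_i}$ satisfies $g\le|f|$ and $g^*\ge\psi$. Hence $U(\psi)\le\nm f_X$.
\end{proof}

\begin{lemma}\label{LemP5}
If $\nm{\cdot}_X$ satisfies \textup{(P5)} and has a representation $\nm{\cdot}_{\oX}$, then it has a representation that satisfies \textup{(P5)} and has modulus of concavity at most $C_{\oX}$.
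\end{lemma}

\begin{proof}
Fix $a\in(0,\alpha)$. We claim that $\int_0^af^*\le c\nm f_X$ for some $c\in(0,\infty)$ and all $f\in\M$. Otherwise, put $M_n=2/\nm{\chi_{[0,2^{-n}a)}}_{\oX}$ and choose $f_n\ge0$ with $\nm{f_n}_X\le1$ and $\int_0^af_n^*>aM_n+n$. The set $E_n=\{f_n>M_n\}$ satisfies $\nm{\chi_{E_n}}_X\le1/M_n$, so $\mu(E_n)<2^{-n}a$. On the other hand,
\begin{equation*}
\int_{E_n}f_n\,d\mu\ge\int_0^a(f_n^*-M_n)\,d\lambda>n.
\end{equation*}
This contradicts (P5) for $\bigcup_nE_n$ and proves the claim. Since $\phi\mapsto\int_0^a\phi^*$ is an r.i.\ Banach function norm on $\oM$, the functional $\max\{\nm\phi_{\oX},c^{-1}\int_0^a\phi^*\}$ is the required representation.
\end{proof}

Put $\Gamma=[0,\infty)$ for a space of continuous type and $\Gamma=\{0,\beta,2\beta,\dots\}$ for a space of arithmetic type. In both cases $\Gamma\cup\{\infty\}$ contains the measure of every measurable subset of $\R$.

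\begin{lemma}\label{LemSets}
Let $(\R,\mu)$ be of continuous or arithmetic type. If $t_1,\dots,t_n\in\Gamma\setminus\{0\}$ and $\sum_i t_i\le\alpha$, then there are disjoint sets $E_i$ with $\mu(E_i)=t_i$. For continuous type, each $E_i$ can be taken to be an increasing union of sets of measure less than $t_i$.
\end{lemma}

\begin{proof}
For arithmetic type, use the atoms of measure $\beta$. If the non-atomic part has measure $\alpha$, use Sierpi\'nski's theorem.

In the remaining case $\alpha=\infty$, and for every $\varepsilon>0$ the atoms of measure less than $\varepsilon$ have infinite total measure. This stays true after removing a set of finite measure, so it suffices to construct one set of a given measure $t$. Start with $F_0=\emptyset$. Given $F_j$ with $r=t-\mu(F_j)>0$, add new atoms of measure less than $r/2$ one at a time, until their total measure first reaches $r/2$. The resulting set $F_{j+1}$ satisfies $0<t-\mu(F_{j+1})\le r/2$. Hence $\bigcup_jF_j$ is as required.
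\end{proof}

\subsection{The construction of a counterexample}

We first isolate a mechanism that produces r.i.\ norms violating \eqref{EqMono}. Let $f,g\in\Sm$ be such that $f\neq0$ and $g^*=f^*$ on $\{f^*>0\}$. In particular, $f^*\le g^*$. Put
\begin{equation*}
I=\int_\R f^2\,d\mu=\int_0^\infty f^*g^*\,d\lambda,\qquad\cO=\{w\in\Sm;\ w\prec f\},\qquad J(w)=I-\int_0^\infty w^*g^*\,d\lambda.
\end{equation*}
By Hardy's lemma, $v\prec w$ implies $J(v)\ge J(w)$.

\begin{lemma}\label{LemMachine}
Let $\delta>0$ and $f\in\cN\subseteq\cO$, and put $W=\cN\cup\{w\in\cO;\ J(w)\ge\delta\}$. Suppose that every $w\in\cN$ has the following properties:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $\tilde w\in\Sm$ and $\tilde w\sim w$, then $\tilde w\in W$;
\item $Pw\in W$ for every averaging operator $P$;
\item $\int_\R wg\,d\mu\le I-\delta$.
\end{enumerate}
Then there is an r.i.\ Banach function norm, equivalent to that of $L^1$, with $\nm f_X>\nm g_X$. Moreover, statement \textup{\ref{Miii}} of Theorem~\ref{ThmMain} fails.
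\end{lemma}

\begin{proof}
Properties (a)--(c) also hold for those $w\in\cO$ with $J(w)\ge\delta$, by $Pw\prec w$ and the Hardy--Littlewood inequality. So they hold on all of $W$. Put
\begin{equation*}
\nu(h)=\sup_{w\in W}\int_\R|h|w\,d\mu\le\nm f_\infty\nm h_1.
\end{equation*}

Let $h,\tilde h\in\Sm$ and $h\sim\tilde h$. Write $h=\sum_ic_i\chi_{E_i}$ and $\tilde h=\sum_ic_i\chi_{\tilde E_i}$, with distinct $c_i>0$ and level sets satisfying $\mu(E_i)=\mu(\tilde E_i)>0$. Given $w\in W$, let $P$ be as in \eqref{EqP}. Let $\tilde w$ take on $\tilde E_i$ the value that $Pw$ takes on $E_i$, and let it vanish elsewhere. Then $\tilde w\sim Pw$, so $\tilde w\in W$, and $\int hw=\int hPw=\int\tilde h\tilde w$. By symmetry, $\nu(h)=\nu(\tilde h)$.

This equality extends to integrable $h\sim\tilde h$. Indeed, compose $|h|$ and $|\tilde h|$ with $s\mapsto\min\{n,2^{-n}\lfloor2^ns\rfloor\}$ and use monotone convergence.

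Choose $\varepsilon>0$ with $\varepsilon\nm g_1<\delta$ and put $\nm h_X=\nu(h)+\varepsilon\nm h_1$. This is a Banach function norm equivalent to that of $L^1$. It is r.i., because it is infinite outside $L^1$. By (c) and $f\in W$, we have $\nm g_X<I\le\nm f_X$.

Finally, if $\tilde f,\tilde g\in\Sm$, $\tilde f\sim f$ and $\tilde g\sim g$, then $\tilde f\in W$. Thus $\int\tilde f\tilde g\le\nu(\tilde g)=\nu(g)\le I-\delta$.
\end{proof}

We apply this in two situations.

\begin{lemma}\label{LemGap}
Suppose that every set of positive measure has measure at least $\beta>0$, and that there are sets $F,G$ with $0<\mu(F)<\mu(G)<\mu(F)+\beta$. Then the assumptions of Lemma~\ref{LemMachine} can be satisfied.
\end{lemma}

\begin{proof}
Put $a=\mu(F)$ and $d=\mu(G)-a\in(0,\beta)$. Take
\begin{equation*}
f=\chi_F,\qquad g=\chi_G,\qquad\cN=\{\chi_{F'};\ \mu(F')=a\},\qquad\delta=\frac{\beta-d}2.
\end{equation*}
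Then $I=a$ and $J(w)=a-\int_0^{a+d}w^*$. Property (a) is trivial. Let $w=\chi_{F'}\in\cN$. As no set has measure $d$, the set $F'$ is not contained in $G$. Hence $\int wg\le a-\beta$, which gives (c).

Let $P$ be as in \eqref{EqP}. If the sets $E_i$ do not cover $F'$, then $\nm{Pw}_1\le a-\beta$, so $J(Pw)\ge\delta$. If they cover $F'$ and $Pw\neq w$, then for some $i$ both $x=\mu(E_i\cap F')$ and $y=\mu(E_i\setminus F')$ are at least $\beta$. Let $v$ equal $x/(x+y)$ on $E_i$ and $w$ elsewhere. Then $Pw=Pv\prec v$. The function $v^*$ equals $1$ on $[0,a-x)$, equals $x/(x+y)$ on $[a-x,a+y)$, and vanishes afterwards. Therefore
\begin{equation*}
J(Pw)\ge J(v)=\frac{(y-d)x}{x+y}\ge\Big(1-\frac d\beta\Big)\frac{xy}{x+y}\ge\delta.
\end{equation*}
This proves (b).
\end{proof}

The second situation is more delicate, since there may be sets of arbitrarily small measure, and averaging over them changes $J$ very little.

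\begin{lemma}\label{LemSmall}
Suppose that $0<\mu(\R_t)<\alpha$ for some $t>0$. Then the assumptions of Lemma~\ref{LemMachine} can be satisfied.
\end{lemma}

\begin{proof}
The complement of $\R_t$ is a non-empty union of atoms. Increasing $t$ if necessary, which does not change $\R_t$, we may assume that $t$ is the infimum of their measures. As $\R_t$ has finite measure, it can be divided into sets $S_1,\dots,S_n$ with $0<\mu(S_k)<t$. Put $T_k=S_1\cup\dots\cup S_k$ and $s_k=\mu(T_k)$, where $T_0=\emptyset$. Abbreviate $m=s_n$, $r=s_{n-1}$, and $a=m-r\in(0,t)$.

The number $\delta\in(0,1)$ will be taken sufficiently small. This smallness, and the constants implicit in $O(\cdot)$, depend only on $t$ and $s_1,\dots,s_n$. Choose an atom $B$ outside $\R_t$ with $b=\mu(B)\in[t,t+\delta]$, and put
\begin{equation*}
f=\sum_{k=1}^n\chi_{T_k},\qquad g=f-\chi_{S_n}+\chi_B,\qquad\cN=\{w\in\cO;\ w\le\sqrt\delta\text{ outside }\R_t\}.
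\end{equation*}
Then $f\in\cN$, and $g^*=\sum_{k<n}\chi_{[0,s_k)}+\chi_{[0,r+b)}$ agrees with $f^*$ on $[0,m)$. For $w\in\cO$ we have $w\le n$, and we write
\begin{equation*}
\Phi(s)=\int_0^sf^*=\sum_{k=1}^n\min\{s,s_k\},\qquad\omega(s)=\int_0^sw^*,\qquad D_w=\Phi-\omega\ge0.
\end{equation*}
Since $J(w)=\sum_{k<n}D_w(s_k)+D_w(r+b)$, we have
\begin{equation}\label{EqKnots}
J(w)<\delta\implies D_w<\delta\text{ at each of the points }s_0,\dots,s_{n-1},\ r+b.
\end{equation}
Note also that $\Phi$ is constant on $[m,\infty)$, so that $\int_s^\infty w^*\le D_w(s)$ for $s\ge m$.

First let $w\in\cN$ and $J(w)<\delta$. From $w\le w\chi_{\R_t}+\sqrt\delta$ we get $\omega(r+b)\le\omega(m)+(r+b)\sqrt\delta$. By \eqref{EqKnots},
\begin{equation}\label{EqLight}
D_w(m)=O(\sqrt\delta).
\end{equation}

Now let $w\in\cO\setminus\cN$ and $J(w)<\delta$, that is, $w\in\cO\setminus W$. Then $w$ takes a value $M>\sqrt\delta$ on some atom $A$ outside $\R_t$. We claim that
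\begin{equation}\label{EqHeavy}
\mu(\{w=M\})=t+O(\sqrt\delta),\qquad M=\frac at+O(\sqrt\delta),\qquad D_w(m)\ge\frac{a(t-a)}t-O(\sqrt\delta).
\end{equation}
Let $[x,y)=\{w^*=M\}$, so that $y-x=\mu(\{w=M\})\ge t$.

Suppose that $x+2\delta<r$, and let $k\in\{1,\dots,n-1\}$ be the first index with $s_k\ge x+2\delta$. For small $\delta$ we have $s_k+2\delta<x+4\delta+\mu(S_k)\le y$. Thus $\omega$ is affine on $[s_k-2\delta,s_k+2\delta]$, and
\begin{equation*}
\omega(s_k)\le\tfrac12\big(\Phi(s_k-2\delta)+\Phi(s_k+2\delta)\big)\le\Phi(s_k)-\delta.
\end{equation*}
This contradicts \eqref{EqKnots}, so $x\ge r-2\delta$.

Next, $M(y-r-b)\le\int_{r+b}^\infty w^*\le D_w(r+b)<\delta$, whence $y<r+b+\sqrt\delta$. Together with $y-x\ge t$, these two bounds give $x=r+O(\sqrt\delta)$ and $y=r+t+O(\sqrt\delta)$. Using $w^*\le n$ and \eqref{EqKnots}, we obtain
\begin{equation*}
M(y-x)=\omega(y)-\omega(x)=\Phi(r+b)-\Phi(r)+O(\sqrt\delta)=a+O(\sqrt\delta).
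\end{equation*}
Finally, $D_w(m)\ge\int_m^\infty w^*\ge M(y-m)$ and $y-m=t-a+O(\sqrt\delta)$. This proves \eqref{EqHeavy}.

We can now verify (a)--(c) for $w\in\cN$. If $\tilde w\in\Sm$, $\tilde w\sim w$ and $\tilde w\notin W$, then $J(w)=J(\tilde w)<\delta$ and $D_w=D_{\tilde w}$. For small $\delta$, this makes \eqref{EqLight} incompatible with \eqref{EqHeavy}. So (a) holds.

Suppose that $Pw\notin W$, and let $M$ and $A$ be as above with $Pw$ in place of $w$. Then $M$ is the mean of $w$ over a set $E_i\supseteq A$ from \eqref{EqP}. Since $E_i\subseteq\{Pw=M\}$ and $\mu(A)\ge t$, \eqref{EqHeavy} gives $\mu(E_i\setminus A)=O(\sqrt\delta)$. Consequently,
\begin{equation*}
M\le\sqrt\delta+\frac nt\,\mu(E_i\setminus A)=O(\sqrt\delta),
\end{equation*}
which contradicts \eqref{EqHeavy} for small $\delta$. So (b) holds.

Lastly, $g=\sum_{k<n}\chi_{T_k}+\chi_{T_{n-1}}+\chi_B$ and $I=\sum_{k\le n}\Phi(s_k)$. Hence, for small $\delta$,
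\begin{equation*}
\int_\R wg\,d\mu\le\sum_{k<n}\Phi(s_k)+\Phi(r)+b\sqrt\delta=I-a+b\sqrt\delta\le I-\delta.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
It is clear that \ref{Mi} implies \ref{Mii}.

\emph{Each of \textup{\ref{Mii}} and \textup{\ref{Miii}} implies \textup{\ref{Miv}}.} Let the space be of neither type. It suffices to show that Lemma~\ref{LemGap} or Lemma~\ref{LemSmall} applies, so assume that the latter does not. As the space is not of continuous type, $\mu(\R_t)=0$ for some $t>0$. Thus it is completely atomic, and the infimum $\beta$ of the measures of its atoms is positive.

Suppose that the atoms of measure $\beta$ have total measure $\alpha$. As the space is not of arithmetic type, the measure of some atom $G$ is not a multiple of $\beta$. This forces $\alpha=\infty$, and Lemma~\ref{LemGap} applies with $F$ a union of $\lfloor\mu(G)/\beta\rfloor$ atoms of measure $\beta$.

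Suppose instead that their total measure is less than $\alpha$. Let $t$ be the infimum of the measures of the other atoms. If $t>\beta$, then $0<\mu(\R_t)<\alpha$, which we have excluded. So $t=\beta$, and there are two atoms with different measures in $(\beta,2\beta)$. Lemma~\ref{LemGap} applies to them.

\emph{Statement \textup{\ref{Miv}} implies \textup{\ref{Miii}}.} Let $\phi_1,\phi_2\in\oS$, and suppose that every set on which $(\phi_1,\phi_2)$ takes a given value other than $(0,0)$ has its measure in $\Gamma$. By Lemma~\ref{LemSets}, there is a pair in $\Sm$ that takes the same non-zero values on sets of the same measures. We call it a \emph{copy} of $(\phi_1,\phi_2)$.

For $f,g\in\Sm$, all jumps of $f^*$ and $g^*$ lie in $\Gamma$. So $(f^*,g^*)$ has a copy, and this proves \ref{Miii}.

\emph{Statement \textup{\ref{Miv}} implies \textup{\ref{Mi}}.} Let $\nm{\cdot}_X$ be an r.i.\ quasi-Banach function norm. Passing to a copy of $(f^*,g^*)$ and using (P2), we see that \eqref{EqMono} holds for $f,g\in\Sm$.

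Write $\lceil t\rceil$ for the least element of $\Gamma$ that is at least $t$. Let $\phi\in\oS$ have positive values $c_i$, and put $t_i=\lambda(\{\phi\ge c_i\})$. By Lemma~\ref{LemSets}, there is $g_\phi\in\Sm$ with $g_\phi^*=\max_ic_i\chi_{[0,\lceil t_i\rceil)}$, that is, $(g_\phi)_*=\lceil\phi_*\rceil$. Every $g\in\Sm$ with $g^*\ge\phi^*$ satisfies $g^*\ge g_\phi^*$, because $g_*$ takes values in $\Gamma$. Hence
\begin{equation}\label{EqU}
U(\phi)=\nm{g_\phi}_X\quad\text{for }\phi\in\oS,\qquad U(f^*)=\nm f_X\quad\text{for }f\in\Sm.
\end{equation}

We claim that $\widehat U=U$ on $\oS$. The inequality $\widehat U\le U$ is clear. For arithmetic type, the steps $\psi_\theta=\max_i\theta c_i\chi_{[0,\theta t_i)}$ with $\theta\in(0,1)$ satisfy $\psi_\theta\ll\phi$. For $\theta$ close to $1$ we have $\lceil\theta t_i\rceil=\lceil t_i\rceil$, and so $U(\psi_\theta)=\theta U(\phi)$. For continuous type, Lemma~\ref{LemSets} lets us take $g_\phi=\sum_ic_i\chi_{E_i}$, where $E_{i,j}\uparrow E_i$ as $j\to\infty$ and $\mu(E_{i,j})<\mu(E_i)$. The functions $g_j=(1-1/j)\sum_ic_i\chi_{E_{i,j}}$ satisfy $g_j^*\ll\phi$, and $U(g_j^*)=\nm{g_j}_X\uparrow U(\phi)$ by (P3). The claim follows.

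Put $\nm{\cdot}_{\oX}=\widehat U$. By Lemma~\ref{LemHat} and \eqref{EqU}, this functional is r.i., positively homogeneous, vanishes only at $0$, and satisfies (P2)--(P4). The identity $\nm f_X=\nm{f^*}_{\oX}$ holds on $\Sm$, and therefore on $\M$ by (P3) for both functionals. Again by (P3), it suffices to check the quasi-triangle inequality for $\phi_1,\phi_2\in\oS$.

For continuous type, $(\phi_1,\phi_2)$ has a copy $(g_1,g_2)$, and
\begin{equation*}
U(\phi_1+\phi_2)=\nm{g_1+g_2}_X\le C_X\big(U(\phi_1)+U(\phi_2)\big).
\end{equation*}
So $C_{\oX}\le C_X$. The reverse inequality follows by copying pairs from $\Sm$ to the interval. Every element of $\oS$ is equimeasurable with an element of $\Sm$, so (P3) shows that the representation is unique.

For arithmetic type, put $g_j=g_{\phi_j}$. Each $g_j^*$ is described by a finite list of positive values, with repetitions, each taken on an interval of length $\beta$. Merge the two lists. If there are more than $\alpha/\beta$ entries, keep only the $\alpha/\beta$ largest. Place the entries on distinct atoms of measure $\beta$. This gives disjointly supported $h_1,h_2\in\Sm$ with $h_j^*\le g_j^*$ and
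\begin{equation*}
(h_1+h_2)_*=\min\{\alpha,(g_1)_*+(g_2)_*\}\ge(\max\{\phi_1,\phi_2\})_*.
\end{equation*}
Since $\phi_1+\phi_2\le2\max\{\phi_1,\phi_2\}$, we conclude that
\begin{equation*}
U(\phi_1+\phi_2)\le2\nm{h_1+h_2}_X\le2C_X\big(U(\phi_1)+U(\phi_2)\big).
\end{equation*}

If the space is of arithmetic type and $C_X=1$, restrict $\nm{\cdot}_X$ to the union of the atoms of measure $\beta$. This is a resonant space of measure $\alpha$. The restriction satisfies (P5), because sets of finite measure consist of finitely many atoms, so Theorem~\ref{ThmLux} represents it by a norm. Every $f\in\Sm$ is equimeasurable with a function supported on these atoms. By (P3), the same norm therefore represents $\nm{\cdot}_X$.

The assertion about (P5) follows from Lemma~\ref{LemP5}.
\end{proof}

\begin{corollary}
The conclusion of Theorem~\ref{ThmLux} holds over $(\R,\mu)$ if and only if this space is of continuous or arithmetic type. If $\mu(\R)<\infty$, it holds if and only if the space is resonant.
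\end{corollary}

\subsection{The modulus of concavity}

For arithmetic type, the modulus of concavity can be preserved when it equals $1$. We now show that this is true for no other value. The idea comes from the familiar fact that a three-index assignment problem may have fractional solutions but no integral one.

\begin{theorem}\label{ThmModulus}
Let $(\R,\mu)$ be completely atomic with at least eight atoms, all of measure $1$. For every $C>1$ there is an r.i.\ quasi-Banach function norm with $C_X=C$ such that each of its representations satisfies
\begin{equation*}
C_{\oX}\ge\Big(1+\frac{\min\{1,C-1\}}{200}\Big)C.
\end{equation*}
\end{theorem}

\begin{proof}
Consider the sequences
\begin{equation*}
x=(0,0,1,2,3,4,6,9),\qquad z=(1,2,6,6,8,9,9,9),
\end{equation*}
extended by zero, so that $\nm x_1=25$ and $\nm z_1=50$. Let $\phi_1,\phi_2$ vanish outside $[0,8)$ and take the following values on its sixteen consecutive subintervals of length $1/2$:
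\begin{equation*}
\begin{array}{c|cc|cc|cc|cc|cc|cc|cc|cc}
\phi_1&0&1&0&1&2&4&6&3&2&4&6&3&9&0&9&0\\
\phi_2&1&0&2&1&4&2&0&3&6&4&3&6&0&9&0&9
\end{array}
\end{equation*}
Then $\phi_1\sim\phi_2\sim x$ and $\phi_1+\phi_2\sim z$. Hence every representation satisfies
\begin{equation}\label{EqZX}
\nm z_X\le2C_{\oX}\nm x_X.
\end{equation}

On the other hand, $z\ne x_1+x_2$ for all non-negative sequences $x_1\sim x_2\sim x$. Indeed, suppose that equality holds. We may assume that $x_1=1$ and $x_2=0$ on the only atom where $z=1$. On the atom where $x_2=1$ we then have $x_1\neq1$, and so $z\in\{1,3,4,5,7,10\}$ there, which is impossible.

We need a quantitative version of this. For such $x_1,x_2$ and any $c_1,c_2\ge0$,
\begin{equation}\label{EqDelta}
\Delta:=\nm{z-c_1x_1-c_2x_2}_1\ge\tfrac14.
\end{equation}
To see this, note that $c_j\le1+\Delta/9$, by looking at the atom where $x_j=9$. Summation gives $c_1+c_2\ge2-\Delta/25$. Together these yield $|c_1-1|+|c_2-1|\le2\Delta/9+\Delta/25$. As $z-x_1-x_2$ is a non-zero integer sequence with sum zero, we get $2\le\nm{z-x_1-x_2}_1\le68\Delta/9$, and \eqref{EqDelta} follows.

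With the convention $\inf\emptyset=\infty$, define
\begin{align*}
\ell(u)&=\nm u_1/25,\qquad p(u)=\inf\{c\ge0;\ u^*\le cx^*\},\\
q(u)&=\inf\{p(v_1)+p(v_2)+C\ell(e);\ v_1,v_2,e\ge0,\ |u|\le v_1+v_2+e\},\\
\nm u_X&=\min\{p(u),Cq(u)\}.
\end{align*}
We have $\ell\le q\le\min\{p,C\ell\}$, and thus $\ell\le q\le\nm{\cdot}_X\le C^2\ell$. Furthermore,
\begin{equation}\label{EqQ}
q(u+v)\le p(u)+p(v),\qquad q(u+v)\le q(u)+C\ell(v).
\end{equation}

Both $p$ and $q$ are positively homogeneous and satisfy (P2). They are r.i.; for $q$, note that $v_1,v_2,e$ may be restricted to the support of $u$, and that equimeasurable non-negative summable sequences differ by a bijection of their supports. The functional $p$ satisfies (P3). So does $q$, because $q\ge\ell$ and $q$ is continuous on $l^1$ by \eqref{EqQ}. Hence $\nm{\cdot}_X$ has all these properties too.

If $\nm u_X=p(u)$ and $\nm v_X=p(v)$, then the first inequality in \eqref{EqQ} gives $q(u+v)\le\nm u_X+\nm v_X$. If, say, $\nm v_X=Cq(v)$, then the second one gives the same estimate. Thus $\nm{\cdot}_X$ is an r.i.\ quasi-Banach function norm with $C_X\le C$. Clearly $\nm x_X=1$. If $0\le x'\sim x$ has a different support than $x$, then $p(x+x')=\infty$, so $\nm{x+x'}_X\ge2C$. Therefore $C_X=C$.

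It remains to estimate $\nm z_X$, which equals $Cq(z)$ because $p(z)=\infty$. Let $z\le v_1+v_2+e$, where $c_j=p(v_j)$ and $E=\nm e_1$ are finite. Then $v_j\le c_jx_j$ for some non-negative $x_j\sim x$. The non-negative sequence $c_1x_1+c_2x_2+e-z$ has sum $R=25(c_1+c_2-2)+E$, and $R+E\ge1/4$ by \eqref{EqDelta}. Consequently,
\begin{equation*}
c_1+c_2+C\ell(e)=2+\frac{R+(C-1)E}{25}\ge2+\frac{\min\{1,C-1\}}{100}.
\end{equation*}
This bounds $q(z)$ from below, and \eqref{EqZX} completes the proof.
\end{proof}

\section{Representation over arbitrary measure spaces}\label{SecGen}

Over a space of neither type, some r.i.\ quasinorms have a representation and others do not. They are distinguished by the following two conditions.
\begin{itemize}[leftmargin=3em]
\item[(D)] There are $K\ge1$ and $\gamma\ge0$ such that, for all $f,g\in\M$ and all integers $N\ge1$,
\begin{equation*}
f_*\le Ng_*\implies\nm f_X\le KN^\gamma\nm g_X.
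\end{equation*}
\item[(F)] If $f,f_n\in\M$ and $f^*\le\liminf_nf_n^*$, then $\nm f_X\le\liminf_n\nm{f_n}_X$.
\end{itemize}
The first is an intrinsic substitute for the boundedness of dilations, which on the half-line was proved for quasinorms in \cite{NP}. The second is a Fatou lemma for rearrangements.

\begin{theorem}\label{ThmGen}
Let $(\R,\mu)$ be an arbitrary $\sigma$-finite measure space and let $\nm{\cdot}_X$ be a quasi-Banach function norm on $\M$.
\begin{enumerate}
\item There is an r.i.\ quasi-Banach function norm $\nm{\cdot}_Y$ on $\oM$ such that $\nm{\cdot}_X$ is equivalent to $f\mapsto\nm{f^*}_Y$ if and only if \textup{(D)} holds.
\item The quasinorm $\nm{\cdot}_X$ has a representation if and only if \textup{(D)} and \textup{(F)} hold. The representation can then be chosen to satisfy \textup{(P5)} whenever $\nm{\cdot}_X$ does.
\end{enumerate}
\end{theorem}

\begin{proof}
We start with necessity. Let $\nm{\cdot}_Y$ be an r.i.\ quasi-Banach function norm on $\oM$. A non-negative non-increasing $\phi\in\oM$ is equimeasurable with the sum of two disjointly supported functions, each equimeasurable with $\phi(2\,\cdot)$. Hence $\nm\phi_Y\le2C_Y\nm{\phi(2\,\cdot)}_Y$. If $f_*\le Ng_*$ and $N\le2^k<2N$, then $f^*(2^k\,\cdot)\le g^*$, so $\nm{f^*}_Y\le(2C_Y)^k\nm{g^*}_Y$. This gives (D) with $\gamma=\log_2(2C_Y)$. If there is a representation, then (F) follows by applying its properties (P2) and (P3) to the increasing sequence $\inf_{k\ge n}f_k^*$.

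Now assume (D), and define for $\phi\in\oM$
\begin{equation*}
\rho(\phi)=\sup\{N^{-\gamma}\nm f_X;\ f\in\M,\ N\in\{1,2,\dots\},\ f_*\le N\phi_*\}.
\end{equation*}
This functional is positively homogeneous and depends monotonically on $\phi^*$. By (D),
\begin{equation}\label{EqRho}
\nm f_X\le\rho(f^*)\le K\nm f_X,\qquad f\in\M.
\end{equation}
Fix $E\subseteq\R$ with $0<\mu(E)<\infty$. If $\phi\ne0$, then $(c\chi_E)_*\le N\phi_*$ for some $c>0$ and $N$, so $\rho(\phi)>0$. If $\lambda(A)\le L\mu(E)$ for an integer $L\ge1$, then $\rho(\chi_A)\le KL^\gamma\nm{\chi_E}_X$. So $\rho$ satisfies (P4).

To prove the quasi-triangle inequality, let $f_*\le N(\phi_1+\phi_2)_*$ and put $h=|f|/2$. Then
\begin{equation*}
h_*(s)=f_*(2s)\le2N\max\{(\phi_1)_*(s),(\phi_2)_*(s)\}.
\end{equation*}
Let $Q_j$ be the set of positive rationals $s$ with $h_*(s)\le2N(\phi_j)_*(s)$, and put $h_j=\sup_{s\in Q_j}s\chi_{\{h>s\}}$, where an empty supremum is zero. Every positive rational lies in $Q_1\cup Q_2$, so $h=\max\{h_1,h_2\}$. The set $\{h_j>u\}$ is the union of the nested sets $\{h>s\}$ with $s\in Q_j$ and $s>u$. Hence $(h_j)_*\le2N(\phi_j)_*$, and therefore $\nm{h_j}_X\le(2N)^\gamma\rho(\phi_j)$. It follows that
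\begin{equation*}
\rho(\phi_1+\phi_2)\le2^{\gamma+1}C_X\big(\rho(\phi_1)+\rho(\phi_2)\big).
\end{equation*}

To obtain (P3) we pass to $\widehat\rho$, and we claim that
\begin{equation}\label{EqRhoHat}
\widehat\rho\le\rho\le2^\gamma\widehat\rho.
\end{equation}
The first inequality is clear. Let $f_*\le N\phi_*$, and let $h\in\Sm$ satisfy $h<|f|$ on $\{h>0\}$. Denote the positive values of $h$ by $c_i$, and put $t_i=\mu(\{h\ge c_i\})/(2N)$. As $\mu(\{h\ge c_i\})\le f_*(c_i)\le N\phi_*(c_i)$, we have $t_i<\phi_*(c_i)$. So $\psi=\max_ic_i\chi_{[0,t_i)}$ satisfies $\psi\ll\phi$ and $h_*=2N\psi_*$. Thus $\nm h_X\le(2N)^\gamma\widehat\rho(\phi)$. Since $|f|$ is an increasing limit of such functions $h$, \eqref{EqRhoHat} follows.

By Lemma~\ref{LemHat} and \eqref{EqRhoHat}, $\widehat\rho$ is an r.i.\ quasi-Banach function norm. Together with \eqref{EqRho}, this proves (i).

Assume finally that (F) also holds, and put
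\begin{equation*}
\nm\phi_{\oX}=\min\{2^\gamma\widehat\rho(\phi),\widehat U(\phi)\}.
\end{equation*}
By Lemma~\ref{LemHat}, both terms are r.i., positively homogeneous, and satisfy (P2) and (P3). The same is then true of their minimum. By \eqref{EqRho} we have $\rho\le KU$ on steps, so $\widehat\rho\le K\widehat U$. Hence $\nm{\cdot}_{\oX}$ is equivalent to $\widehat\rho$, and so it is an r.i.\ quasi-Banach function norm.

Let $f\in\M$. We know that $2^\gamma\widehat\rho(f^*)\ge\nm f_X\ge\widehat U(f^*)$, so it remains to prove that $\nm f_X\le\widehat U(f^*)$. We may assume that the right-hand side is finite. Take steps $\psi_n\ll f^*$ with $\psi_n\uparrow f^*$. Choose $g_n\in\Sm$ with $g_n^*\ge\psi_n$ and $\nm{g_n}_X\le\widehat U(f^*)+1/n$. Then $f^*\le\liminf_ng_n^*$, and (F) gives the desired inequality. The assertion about (P5) is Lemma~\ref{LemP5}.
\end{proof}

Neither condition implies the other, even for r.i.\ Banach function norms. The norms from Lemma~\ref{LemMachine} satisfy (D), being equivalent to the norm of $L^1$, but they violate \eqref{EqMono} and hence (F). For the other direction we have the following example.

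\begin{example}
Let $\R=\{0,1,2,\dots\}$ and $\mu(\{n\})=3^n$, and put $\nm f_X=\sup_nn!\,|f(n)|$. Sets of finite measure are finite, so this is a Banach function norm. A set has measure greater than $(3^n-1)/2$ if and only if it contains some $k\ge n$. Therefore $f^*((3^n-1)/2)=\sup_{k\ge n}|f(k)|$, and
\begin{equation*}
\nm f_X=\sup_n\,n!\,f^*\Big(\frac{3^n-1}2\Big).
\end{equation*}
Thus the norm is r.i.\ and satisfies (F). Condition (D) fails, because $(\chi_{\{n+1\}})_*=3(\chi_{\{n\}})_*$ while the ratio of the norms of these functions is $n+1$. By Theorem~\ref{ThmGen}, this norm has no representation even up to equivalence.
\end{example}

\end{document}
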